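\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\cov}{cov}

\title[Entropy and mean dimension in hyperspace]{On entropy and mean dimension in the hyperspace of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a continuous selfmap of a compact metric space $X$ and let $\tilde f$ be the map it induces on the hyperspace $C(X)$ of continua. We prove that the topological entropy of $\tilde f$ is either equal to that of $f$ or infinite. When $f$ has finite entropy, we give an exact formula for the mean dimension of $\tilde f$ and show that entropy is preserved precisely when this number is zero. When $f$ has positive mean dimension, the mean dimension of $\tilde f$ is infinite. As applications, we show that entropy is preserved on every space without $\infty$-ods, and we determine for which Axiom~A diffeomorphisms it is preserved.
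\end{abstract}

\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. It induces a map $\bar f$ on the hyperspace $2^X$ of nonempty compact sets and a map $\tilde f$ on the hyperspace $C(X)$ of continua. A basic problem of the subject is to decide how much complexity is created in the passage from points to sets. The usual measure of complexity is the topological entropy $h$. When it is infinite, one turns to the mean dimension $\mdim$ of Gromov, Lindenstrauss and Weiss~\cite{LW}.

Bauer and Sigmund~\cite{BS} began this study, for both sets and probability measures. For measures the answer is now known. The induced map has zero entropy if $h(f)=0$, by Glasner and Weiss~\cite{GW}, and infinite mean dimension if $h(f)>0$, by Burguet and Shi~\cite{BuS}. For continua the answer depends on the topology of $X$, and it has been found only in special classes of systems. After the work in~\cite{KO,LR}, the equality $h(\tilde f)=h(f)$ was proved for tree maps by Matviichuk~\cite{Mat} and for graph maps by Jeli\'c and Oprocha~\cite{JO1}. In~\cite{JO2} the same authors described the asymptotic behavior of subcontinua of a graph, and pointed out that graphs are where the known cases of equality end. In the other direction, there are dendrite homeomorphisms with $h(f)=0$ and $h(\tilde f)=\infty$, see~\cite{AIM}. Arbieto and Bohorquez~\cite{AB} proved that $h(\tilde f)\in\{0,\infty\}$ for Morse--Smale diffeomorphisms, and Lacerda and Roma\~na~\cite{LaR} obtained the corresponding statement for mean dimension. The same alternative for entropy is known for dendrite homeomorphisms (see the discussion in~\cite{KMP}). Recently Kati\'c, Milinkovi\'c and Peri\'c~\cite{KMP} showed that $h(\tilde f)=\infty$ for homeomorphisms with a wandering point on manifolds of dimension at least two.

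In this paper we treat arbitrary continuous maps of arbitrary compact metric spaces. Consider a family of continua with a common point, such that each of them, at some time before $n$, reaches a place at distance at least $\epsilon$ from where all the others are at that time. The largest size of such a family grows at most linearly in $n$. Its rate of growth, in the limit $\epsilon\to0$, will be called the \emph{branching rate} $\beta(f)$ (see Definition~\ref{def:star}). Our main result says that this number governs both invariants of $\tilde f$.

\begin{theorem}\label{thm:main}
Let $f$ be a continuous selfmap of a compact metric space $X$.
\begin{enumerate}[(i)]
\item\label{main:zero} If $\beta(f)=0$, then $h(\tilde f)=h(f)$.
\item\label{main:pos} If $\beta(f)>0$, then $h(\tilde f)=\infty$.
\item\label{main:mdim} We have $\mdim(\tilde f)\geq\beta(f)$, with equality whenever $h(f)<\infty$.
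\end{enumerate}
In particular, $h(\tilde f)\in\{h(f),\infty\}$.
\end{theorem}

Thus passing to continua never raises entropy by a finite positive amount, and whenever it raises entropy at all, it creates positive mean dimension. The proofs for trees and graphs rest on the structure theory of one-dimensional maps. Ours uses instead two properties shared by all spaces: continua through a given point are closed under finite unions, and each of them can be grown continuously from that point.

There is no similar dichotomy for mean dimension. We show in Theorem~\ref{thm:values} that $\mdim(\tilde f)$ takes every value in $[0,\infty]$ as $f$ ranges over the zero entropy homeomorphisms of a single one-dimensional continuum. The situation changes when $f$ itself has positive mean dimension.

\begin{theorem}\label{thm:LS}
Let $f$ be a continuous selfmap of a compact metric space. If $\mdim(f)>0$, then $\mdim(\tilde f)=\infty$.
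\end{theorem}

This is a dynamical counterpart of the theorem of Levin and Sternfeld~\cite{LS} that $\dim X\geq2$ implies $\dim C(X)=\infty$. It strengthens a result of Zhu, Huang and Wang, quoted in~\cite{LaR}, which gives the same conclusion for the larger system $\bar f$. Together with Example~\ref{ex:bing}, it also shows that the assumption $h(f)<\infty$ cannot be dropped from Theorem~\ref{thm:main}\eqref{main:mdim}.

The branching rate can often be found directly. Our first application replaces graphs by a much wider class of spaces. Recall that an \emph{$\infty$-od} is a continuum $Y$ with a subcontinuum $K$ such that $Y\setminus K$ has infinitely many components.

\begin{theorem}\label{thm:ods}
If a compact metric space $X$ contains no $\infty$-od, then $h(\tilde f)=h(f)$ for every continuous map $f\colon X\to X$.
\end{theorem}

Besides graphs, this covers all inverse limits of copies of a fixed graph, hence all chainable continua and solenoids, and all hereditarily indecomposable continua of any dimension. The second application concerns hyperbolic dynamics.

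\begin{theorem}\label{thm:axiomA}
Let $f$ be an Axiom~A diffeomorphism of a closed connected manifold of dimension at least two. If $f$ is an Anosov diffeomorphism of a surface, then $h(\tilde f)=h(f)$ and $\mdim(\bar f)=0$. In all other cases $\mdim(\tilde f)=\infty$.
\end{theorem}

Lacerda and Roma\~na~\cite{LaR} asked whether every positive entropy homeomorphism of a locally connected continuum satisfies $\mdim(\bar f)=\infty$. Theorem~\ref{thm:axiomA} answers this in the negative.

Theorems~\ref{thm:main} and~\ref{thm:LS} determine $h(\tilde f)$ for all maps. They determine $\mdim(\tilde f)$ except in one case, where we only have the lower bound.

\begin{question}
Suppose that $h(f)=\infty$ and $\mdim(f)=0$. Must $\mdim(\tilde f)$ be equal either to $\beta(f)$ or to $\infty$?
\end{question}

Section~\ref{sec:prelim} fixes the notation and introduces the branching rate. Theorems~\ref{thm:main} and~\ref{thm:LS} are proved in Sections~\ref{sec:main} and~\ref{sec:LS}. The two applications occupy Sections~\ref{sec:ods} and~\ref{sec:axiomA}, and Section~\ref{sec:values} contains the examples realizing all values of mean dimension.

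\section{Preliminaries}\label{sec:prelim}

\subsection{Continua and hyperspaces}

Throughout, $(X,\rho)$ is a nonempty compact metric space and $f\colon X\to X$ is continuous. A \emph{continuum} is a nonempty compact connected metric space, possibly a singleton. We write $N(A,\epsilon)$ for the open $\epsilon$-neighborhood of a set $A$. The spaces $2^X$ and $C(X)$ are compact in the Hausdorff metric
\[\rho_H(A,B)=\max_{y\in X}|\rho(y,A)-\rho(y,B)|.\]
The induced maps are given by $\bar f(A)=f(A)$ and $\tilde f=\bar f|_{C(X)}$. The singletons form a subsystem of $C(X)$ conjugate to $(X,f)$. For $x\in X$ we put $C_x=\{A\in C(X)\colon x\in A\}$.

We use the following standard facts (see \cite{IN,Nad}).
\begin{enumerate}[(H1)]
\item If $A\subsetneq B$ are continua, there is a path in $C(B)$ from $A$ to $B$ which is strictly increasing with respect to inclusion. It is called an \emph{order arc}.
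\item There is a \emph{Whitney map} on $C(X)$, that is, a continuous real function which vanishes on singletons and is strictly increasing with respect to inclusion.
\item The union of a compact family $\mathcal A\subset 2^X$ is compact. If $\mathcal A$ is also connected, then each member of $\mathcal A$ meets each component of this union.
\item If $\chi$ is a continuous real function on a continuum $A$, then every closed interval in $\chi(A)$ is the image of a subcontinuum of $A$.
\item A compact set whose components have diameter less than $\delta$ is covered by finitely many pairwise disjoint open sets of diameter less than $\delta$.
\end{enumerate}

A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. A continuous map is a \emph{Bing map} if all components of its fibers are hereditarily indecomposable.

\begin{theorem}[Krasinkiewicz \cite{Kra}, Levin \cite{Lev}]\label{thm:bing}
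For every compact metric space $X$, Bing maps are dense in the space of continuous maps $X\to[0,1]$.
\end{theorem}

\subsection{Entropy and mean dimension}

For $n\geq1$ put
\[\rho_n(x,y)=\max_{0\leq t<n}\rho(f^t(x),f^t(y)),\qquad
\tilde\rho_n(A,B)=\max_{0\leq t<n}\rho_H(f^t(A),f^t(B)).\]
The entropy $h(f)$ is the supremum over $\epsilon>0$ of the upper exponential growth rate of the least number of sets of $\rho_n$-diameter at most $\epsilon$ covering $X$.

The \emph{multiplicity} of a family of sets is the largest number of its members with a common point. For a compact metric space $(Y,d)$, let $w(Y,d,\epsilon)$ be the least $k$ such that $Y$ has a finite open cover of multiplicity at most $k+1$ by sets of diameter less than $\epsilon$. We have $w(Y,d,\epsilon)\leq k$ whenever $Y$ maps continuously into a $k$-dimensional polyhedron with all fibers of diameter less than $\epsilon$. The \emph{mean dimension} of $f$ is
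\[\mdim(f)=\sup_{\epsilon>0}\lim_{n\to\infty}\frac{w(X,\rho_n,\epsilon)}{n}.\]
For the induced maps the same definitions apply with $\tilde\rho_n$ in place of $\rho_n$. Both invariants are independent of the metric. Moreover, $\mdim(f^L)=L\mdim(f)$ for $L\geq1$, and $\mdim(f^{-1})=\mdim(f)$ if $f$ is invertible. See \cite{Coo,LW} for details.

\subsection{The branching rate}

\begin{definition}\label{def:star}
An \emph{$(n,\epsilon)$-star} with $k\geq0$ legs consists of a point $x\in X$ (the \emph{root}), continua $A_1,\dots,A_k\in C_x$ (the \emph{legs}), integers $0\leq t_j<n$ (the \emph{times}) and points $p_j\in f^{t_j}(A_j)$ (the \emph{tips}), such that for every $j$
\[\rho(p_j,f^{t_j}(x))\geq\epsilon\quad\text{and}\quad
\rho(p_j,f^{t_j}(A_l))\geq\epsilon\ \text{ for all } l\neq j.\]
Let $b(n,\epsilon)$ be the largest number of legs of an $(n,\epsilon)$-star. We put
\[\beta(f,\epsilon)=\lim_{n\to\infty}\frac{b(n,\epsilon)}{n},\qquad
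\beta(f)=\sup_{\epsilon>0}\beta(f,\epsilon),\]
and call $\beta(f)$ the \emph{branching rate} of $f$.
\end{definition}

Tips with the same time are at least $\epsilon$ apart, so their number is bounded in terms of $\epsilon$ alone. Hence $b(n,\epsilon)$ is finite. In any star, the legs with times less than $s$ form a star, and so do the images under $f^s$ of the remaining legs. Thus $b(n,\epsilon)$ is subadditive in $n$ and the limit exists. By uniform continuity, $\beta(f)$ is a conjugacy invariant.

The following observation will supply lower bounds.

\begin{lemma}\label{lem:legs}
Let $f$ be a homeomorphism, let $K=f(K)$ be a continuum and let $A_1,\dots,A_k$ be continua containing $K$. Suppose that there are $\epsilon>0$ and $p_j\in A_j$ such that $\rho(p_j,f^t(A_l))\geq\epsilon$ whenever $t\in\mathbb Z$ and $(t,l)\neq(0,j)$. Then $\beta(f)\geq k$.
\end{lemma}

\begin{proof}
The $kn$ continua $f^{-t}(A_j)$, $0\leq t<n$, with times $t$ and tips $p_j$, form an $(n,\epsilon)$-star rooted at any point of $K$.
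\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with the lower bounds. They come from the classical construction of cells in $C(X)$ by growing several continua independently (see~\cite{IN}).

\begin{lemma}\label{lem:lower}
We have $\mdim(\tilde f)\geq\beta(f)$. If $\beta(f)>0$, then $h(\tilde f)=\infty$.
\end{lemma}

\begin{proof}
Take an $(n,\epsilon)$-star with $k\geq1$ legs and order arcs $\gamma_j\colon[0,1]\to C(A_j)$ from $\{x\}$ to $A_j$. Since all the sets $\gamma_j(s)$ contain $x$, the formula
\[\Phi(s_1,\dots,s_k)=\gamma_1(s_1)\cup\dots\cup\gamma_k(s_k)\]
defines a continuous map $\Phi\colon[0,1]^k\to C(X)$. The function
\[u_j(s)=\min\{\epsilon,\rho(p_j,f^{t_j}(\gamma_j(s)))\}\]
is continuous, with $u_j(0)=\epsilon$ and $u_j(1)=0$. At time $t_j$ the other legs are at least $\epsilon$ away from $p_j$, so $\min\{\epsilon,\rho(p_j,f^{t_j}(\Phi(s)))\}=u_j(s_j)$ for $s\in[0,1]^k$. Therefore
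\begin{equation}\label{eq:cube}
\tilde\rho_n(\Phi(s),\Phi(s'))\geq\max_j|u_j(s_j)-u_j(s'_j)|.
\end{equation}

By~\eqref{eq:cube}, the preimage of a set of $\tilde\rho_n$-diameter less than $\epsilon$ does not meet two opposite faces of $[0,1]^k$. Lebesgue's covering theorem gives $w(C(X),\tilde\rho_n,\epsilon)\geq k$, which proves the first assertion.

For every $q\geq1$, inequality~\eqref{eq:cube} also provides $(q+1)^k$ continua at mutual $\tilde\rho_n$-distances at least $\epsilon/q$. Hence $h(\tilde f)\geq\beta(f,\epsilon)\log(q+1)$ for all $q$ and $\epsilon$, and the second assertion follows.
\end{proof}

For the upper bounds we introduce coordinates. Rescale $\rho$ so that $\diam X\leq1$. For the rest of the section fix $\epsilon>0$ and points $c_1,\dots,c_m$ such that each point of $X$ is within $\epsilon/4$ of one of them. Define
\[\Psi_n\colon C(X)\to[0,1]^{mn},\qquad
\Psi_n(A)=\bigl(1-\rho(c_r,f^t(A))\bigr)_{0\leq t<n,\ 1\leq r\leq m}.\]
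This map is continuous and
\begin{equation}\label{eq:coord}
\tilde\rho_n(A,B)\leq\|\Psi_n(A)-\Psi_n(B)\|_\infty+\epsilon/2.
\end{equation}
For a bounded set $Y\subset\mathbb R^N$, let $\cov(Y,\delta)$ be the least number of open axis-parallel cubes of side $\delta$ covering $Y$. Finally, put
\[S(N,k,q)=\sum_{0\leq i\leq k}\binom Niq^i.\]
For $0<\lambda\leq1$ we have $S(N,k,q)\leq\lambda^{-k}(1+\lambda q)^N$. Taking $\lambda=\theta/(mq)$, we get
\begin{equation}\label{eq:binom}
\log S(mn,k,q)\leq k\log(mq/\theta)+\theta n\qquad\text{for }0<\theta\leq1.
\end{equation}

The next lemma is a simple relative of the Sauer--Shelah lemma and of its extension in~\cite{HL}. The use of such counting in the study of induced systems goes back to~\cite{GW}.

\begin{lemma}\label{lem:count}
Let $F\subset\{0,\dots,q\}^I$, where $|I|\leq N$. Call $T\subset I$ \emph{free} if there are $y\in F$ and $z^i\in F$, $i\in T$, such that $z^i_i>y_i$ and $z^i_l\leq y_l$ for $l\in T\setminus\{i\}$. If every free set has at most $k$ elements, then $|F|\leq S(N,k,q)$.
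\end{lemma}

\begin{proof}
For $y\in F$ choose a set $T\subset I$ which is minimal with the following property: every $z\in F$ satisfying $z\leq y$ on $T$ satisfies $z\leq y$ on $I$. By minimality, for each $i\in T$ there is $z^i\in F$ with $z^i\leq y$ on $T\setminus\{i\}$ but not on $I$. Necessarily $z^i_i>y_i$. Thus $T$ is free and $y_i<q$ for $i\in T$, which leaves at most $S(N,k,q)$ possibilities for the pair $(T,y|_T)$. This pair determines $y$, since $y$ is the largest element of $F$ bounded by $y|_T$ on $T$.
\end{proof}

We apply it to the continua through one point. To make a strict inequality between digits correspond to a definite distance, we first set aside the few coordinates which lie close to a rounding threshold.

\begin{lemma}\label{lem:fiber}
For every $x\in X$ and all integers $n,q,J\geq1$,
\[\cov(\Psi_n(C_x),2/q)\leq J\cdot S\Bigl(mn,\frac{mn}J,q+1\Bigr)\cdot S\Bigl(mn,b\Bigl(n,\frac1{qJ}\Bigr),q\Bigr).\]
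\end{lemma}

\begin{proof}
For $v\in[0,1]$ put $a(v)=\lfloor qJv\rfloor$. Given $s\in\{0,\dots,J-1\}$, define the \emph{digit} of $v$ as
\[e_s(v)=\lceil(a(v)-s)/J\rceil\in\{0,\dots,q\},\]
and call $v$ \emph{$s$-critical} if $a(v)\equiv s\pmod J$. Numbers with the same digit differ by less than $1/q$. If $v$ is not $s$-critical and $e_s(v')>e_s(v)$, then $a(v')\geq a(v)+2$, and so
\begin{equation}\label{eq:margin}
v'-v>\frac1{qJ}.
\end{equation}

For each $A\in C_x$ choose $s$ such that the set $E$ of $s$-critical coordinates of $\Psi_n(A)$ has at most $mn/J$ elements. The \emph{type} of $A$ consists of $s$, the set $E$ and the digits of $\Psi_n(A)$ on $E$. There are at most $J\cdot S(mn,mn/J,q+1)$ types. Fix one of them, and let $F$ be the set of digit vectors, restricted to the complement of $E$, of the continua of this type. The vectors $\Psi_n(A)$ with given digits lie in one open cube of side $2/q$. By Lemma~\ref{lem:count}, it therefore suffices to show that every free set $T$ for $F$ has at most $b(n,1/(qJ))$ elements.

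Let $B$ and $A_i$, $i\in T$, be continua of the fixed type whose digit vectors $y$ and $z^i$ witness that $T$ is free. For $i=(t,r)\in T$ let $p_i$ be a point of $f^t(A_i)$ nearest to $c_r$. Let $A'$ be either $B$ or some $A_l$ with $l\neq i$. The $i$-th digit of $A'$ is smaller than that of $A_i$, so~\eqref{eq:margin} gives
\[\rho(p_i,f^t(A'))\geq\rho(c_r,f^t(A'))-\rho(c_r,p_i)>\frac1{qJ}.\]
Since $x\in B$, the continua $A_i$ are the legs of an $(n,1/(qJ))$-star with root $x$.
\end{proof}

We now let the point vary, following the proof of Bowen's inequality for factor maps \cite[Theorem~17]{Bow}.

\begin{lemma}\label{lem:upper}
Suppose that $h(f)$ and $\beta(f)$ are finite. For every integer $q\geq1$ and every $0<\theta\leq1$,
\[\limsup_{n\to\infty}\frac1n\log\cov(\Psi_n(C(X)),2/q)\leq h(f)+\beta(f)\log(mq/\theta)+\theta.\]
\end{lemma}

\begin{proof}
Fix $L\geq1$ and put $M_L=\max_x\cov(\Psi_L(C_x),2/q)$. For each $x\in X$ choose a family $\mathcal F_x$ of at most $M_L$ open cubes of side $2/q$ covering $\Psi_L(C_x)$. The continua $A$ with $\Psi_L(A)\notin\bigcup\mathcal F_x$ form a compact family, and none of them contains $x$. By (H3), $x$ has an open neighborhood $U_x$ such that $\Psi_L(A)\in\bigcup\mathcal F_x$ for every continuum $A$ meeting $U_x$. Choose $\eta>0$ such that every set of diameter at most $\eta$ lies in some $U_x$.

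Let $V\subset X$ have $\rho_{nL}$-diameter at most $\eta$. For $0\leq i<n$ choose $x_i$ with $f^{iL}(V)\subset U_{x_i}$. If a continuum $A$ meets $V$, then
\[\Psi_{nL}(A)=\bigl(\Psi_L(f^{iL}(A))\bigr)_{0\leq i<n}\in\prod_{i=0}^{n-1}\Bigl(\bigcup\mathcal F_{x_i}\Bigr),\]
and this product is a union of at most $M_L^n$ cubes of side $2/q$. Cover $X$ by the least possible number of such sets $V$. Since $\cov(\Psi_n(C(X)),2/q)$ is nondecreasing in $n$, the upper limit in the statement is at most $h(f)+\frac1L\log M_L$.

Now use Lemma~\ref{lem:fiber}, and apply~\eqref{eq:binom} twice, with the parameters $1/J$ and $\theta$. For every $J$ we obtain
\[\limsup_{L\to\infty}\frac{\log M_L}L\leq\frac mJ\log(m(q+1)J)+\frac1J+\beta(f)\log(mq/\theta)+\theta.\]
Letting $J\to\infty$ finishes the proof.
\end{proof}

The last ingredient is a finite-dimensional form of \cite[Theorem~4.2]{LW}. We include its short proof.

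\begin{lemma}\label{lem:grid}
Let $Y\subset\mathbb R^N$ be compact, let $0<\delta<\eta$ and let $k\geq1$ be an integer with $\cov(Y,\delta)\,2^N(\delta/\eta)^k<1$. Then $Y$ maps continuously into a polyhedron of dimension less than $k$, with fibers of $\|\cdot\|_\infty$-diameter at most $\eta$.
\end{lemma}

\begin{proof}
Choose $\xi_1,\dots,\xi_N$ independently and uniformly in $[0,\eta)$, and put $\Gamma_i=\xi_i+\eta\mathbb Z$. The $i$-th projection of a cube of side $\delta$ meets $\Gamma_i$ with probability $\delta/\eta$, so this happens for at least $k$ indices with probability at most $2^N(\delta/\eta)^k$. Hence, for some choice of the $\xi_i$, every $y\in Y$ has $y_i\in\Gamma_i$ for fewer than $k$ indices. By compactness there is $0<\tau<\eta/2$ such that, for every $y\in Y$, fewer than $k$ coordinates $y_i$ are within $\tau$ of $\Gamma_i$.

Let $u_i\colon\mathbb R\to\mathbb R$ be equal to $l$ on $[\xi_i+l\eta+\tau,\xi_i+(l+1)\eta-\tau]$ for each $l\in\mathbb Z$, and interpolate it linearly between these intervals. Its fibers have length at most $\eta$. The map $y\mapsto(u_i(y_i))_i$ sends $Y$ to points with fewer than $k$ noninteger coordinates, that is, into the $(k-1)$-skeleton of the unit cubical lattice.
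\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives~\eqref{main:pos} and the inequality in~\eqref{main:mdim}. Since also $h(\tilde f)\geq h(f)$, we may assume that $h(f)$ and $\beta(f)$ are finite. Take an integer $q>8/\epsilon$.

Suppose that $\beta(f)=0$. By~\eqref{eq:coord}, the preimage under $\Psi_n$ of a cube of side $2/q$ has $\tilde\rho_n$-diameter at most $\epsilon$. By Lemma~\ref{lem:upper}, the number of such sets needed to cover $C(X)$ has exponential growth rate at most $h(f)+\theta$. As $\theta$ and $\epsilon$ are arbitrary, $h(\tilde f)\leq h(f)$. This proves~\eqref{main:zero}.

For~\eqref{main:mdim}, apply Lemma~\ref{lem:grid} to $Y=\Psi_n(C(X))$ with $\delta=2/q$, $\eta=\epsilon/4$ and the least admissible $k$. By~\eqref{eq:coord}, the composition of the resulting map with $\Psi_n$ has fibers of $\tilde\rho_n$-diameter less than $\epsilon$. Thus
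\[w(C(X),\tilde\rho_n,\epsilon)\leq\frac{\log\cov(\Psi_n(C(X)),2/q)+mn\log2}{\log(q\epsilon/8)},\]
and Lemma~\ref{lem:upper} with $\theta=1$ gives
\[\lim_{n\to\infty}\frac{w(C(X),\tilde\rho_n,\epsilon)}n\leq
\frac{h(f)+\beta(f)\log(mq)+1+m\log2}{\log(q\epsilon/8)}.\]
Here $m$ depends only on $\epsilon$, so the right-hand side tends to $\beta(f)$ as $q\to\infty$. Hence $\mdim(\tilde f)\leq\beta(f)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:LS}}\label{sec:LS}

As in the work of Kelley~\cite{Kel} and of Levin and Sternfeld~\cite{LS}, we decompose a hereditarily indecomposable continuum into small continua and remove a piece from each of them. In our setting, pieces chosen at different times need not be disjoint. This costs an additive term $n$ in the following lemma, which we will later eliminate by passing to iterates of $f$.

\begin{lemma}\label{lem:HI}
Let $\delta>0$, let $M,n\geq1$ be integers, and put
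\[\eta=2^{-M-2}\delta,\qquad k=w(C(X),\tilde\rho_n,\eta)+1.\]
Every hereditarily indecomposable continuum $H\subset X$ has a finite cover of multiplicity at most $n+1+k/M$ by relatively open sets of $\rho_n$-diameter less than $2\delta$.
\end{lemma}

\begin{proof}
Let $\mu\colon C(H)\to\mathbb R$ be the sum of the $\rho_n$-diameter and a Whitney map with values in $[0,\delta/2]$. Then $\mu$ is again a Whitney map. If $\mu(H)<\delta$ there is nothing to prove. Otherwise put $\mathcal W=\mu^{-1}(\delta)$. This is a compact family of continua with $\rho_n$-diameters in $[\delta/2,\delta]$. Its members cover $H$ by (H1), and they are pairwise disjoint because $H$ is hereditarily indecomposable. The map $\pi\colon H\to\mathcal W$ defined by $x\in\pi(x)$ has a closed graph, so it is continuous.

Take a finite cover of $\mathcal W$ of multiplicity at most $k$ by nonempty open sets $\mathcal U_i$ of $\tilde\rho_n$-diameter less than $\eta$, and a partition of unity $(u_i)$ subordinate to it. For each $i$ choose $A_i\in\mathcal U_i$ and $0\leq t_i<n$ with $\diam f^{t_i}(A_i)\geq\delta/2$. Put $I_t=\{i\colon t_i=t\}$. For each $t$ and each nonempty $\sigma\subset I_t$ define the open set
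\[\mathcal O_\sigma=\Bigl\{A\in\mathcal W\colon\min_{i\in\sigma}u_i(A)>\max_{i\in I_t\setminus\sigma}u_i(A)\Bigr\},\]
where the maximum over the empty set is $0$. These sets cover $\mathcal W$, and $\mathcal O_\sigma\subset\mathcal U_i$ for $i\in\sigma$. Moreover,
\begin{equation}\label{eq:disjoint}
\mathcal O_\sigma\cap\mathcal O_{\sigma'}=\emptyset\quad\text{for distinct }\sigma,\sigma'\subset I_t\text{ with }|\sigma|=|\sigma'|.
\end{equation}
Shrink them to open sets $\mathcal O'_\sigma$ which still cover $\mathcal W$ and satisfy $\overline{\mathcal O'_\sigma}\subset\mathcal O_\sigma$.

Write $|\sigma|-1=g(\sigma)M+c(\sigma)$ with integers $g(\sigma)\geq0$ and $0\leq c(\sigma)<M$. For $\sigma\subset I_t$ pick $i\in\sigma$ and a set $P_\sigma\subset f^t(A_i)$ of $2^{c(\sigma)}$ points at mutual distances at least $4\eta$. This is possible because $f^t(A_i)$ is connected and has diameter at least $\delta/2=4\eta\,2^{M-1}$. Say that $\sigma'$ \emph{precedes} $\sigma$ if they lie in the same $I_t$, $g(\sigma')=g(\sigma)$ and $c(\sigma')<c(\sigma)$. For $\sigma\subset I_t$ put
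\begin{align*}
G_\sigma&=\{x\in H\colon\pi(x)\in\mathcal O'_\sigma,\ \rho(f^t(x),P_\sigma)<\eta\},\\
F_\sigma&=\{x\in H\colon\pi(x)\in\overline{\mathcal O'_\sigma},\ \rho(f^t(x),P_\sigma)\leq\eta\},\\
V_\sigma&=G_\sigma\setminus\bigcup\{F_{\sigma'}\colon\sigma'\text{ precedes }\sigma\}.
\end{align*}
Each $V_\sigma$ is open in $H$. Since $\pi(V_\sigma)\subset\mathcal U_i$ for $i\in\sigma$, its $\rho_n$-diameter is at most $\delta+\eta<2\delta$.

Let us bound the multiplicity of the sets $V_\sigma$. For fixed $t$ and $g$, those with $\sigma\subset I_t$ and $g(\sigma)=g$ are pairwise disjoint, by~\eqref{eq:disjoint} and the definition of $V_\sigma$. Given $x\in H$, let $k_t$ be the number of $i\in I_t$ with $\pi(x)\in\mathcal U_i$, so that $\sum_tk_t\leq k$. If $x\in V_\sigma$ and $\sigma\subset I_t$, then $|\sigma|\leq k_t$, which leaves at most $1+k_t/M$ values of $g(\sigma)$. Summing over $t$, we see that $x$ lies in at most $n+k/M$ of the sets $V_\sigma$.

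We claim that every $A\in\mathcal W$ meets some $V_\sigma$. Take $\sigma\subset I_t$ with $A\in\mathcal O'_\sigma$, and consider the sets $\sigma'$ preceding $\sigma$ for which $A\in\overline{\mathcal O'_{\sigma'}}$. By~\eqref{eq:disjoint} they have distinct values of $c(\sigma')$, so the corresponding sets $P_{\sigma'}$ have at most $2^{c(\sigma)}-1$ points in total. Each of these points is at distance less than $2\eta$ from at most one point of $P_\sigma$. Hence some $p\in P_\sigma$ is at least $2\eta$ away from all of them. With $i$ as in the choice of $P_\sigma$ we have $\tilde\rho_n(A,A_i)<\eta$, so there is $x\in A$ with $\rho(f^t(x),p)<\eta$. This point belongs to $V_\sigma$, which proves the claim.

Consequently, the compact set $H\setminus\bigcup_\sigma V_\sigma$ contains no member of $\mathcal W$. By (H1), each of its components $B$ has $\mu(B)<\delta$. By (H5), it is covered by finitely many disjoint open sets of $\rho_n$-diameter less than $\delta$. Together with the sets $V_\sigma$ they form the required cover.
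\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Suppose that $\mdim(\tilde f)<\infty$. By Theorem~\ref{thm:bing} there is a Bing map $X\to[0,1]$. Its monotone-light factorization gives a continuous surjection $\phi\colon X\to Y$ whose fibers are hereditarily indecomposable continua. The compact metric space $Y$ has a light map into $[0,1]$, so $\dim Y\leq1$.

Let $\delta,M,n,\eta,k$ be as in Lemma~\ref{lem:HI}, and apply the lemma to a fiber $H=\phi^{-1}(y)$. Replace each member $V$ of the resulting cover by the open subset
\[V^*=\bigl\{x\in X\colon\rho_n(x,V)<\min\{\rho_n(x,H\setminus V),\delta/2\}\bigr\}\]
of $X$, where the distance to the empty set is infinite. The $\rho_n$-diameter of $V^*$ is less than $3\delta$. If $x\in V^*$, then every point of $H$ nearest to $x$ lies in $V$, so the multiplicity has not increased. The sets $V^*$ cover $\phi^{-1}(U_y)$ for some open neighborhood $U_y$ of $y$.

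Take a finite open cover of $Y$ of multiplicity at most two which refines $\{U_y\}$. Intersect the preimage of each of its members with the sets $V^*$ belonging to one suitable $y$. This gives
\[w(X,\rho_n,3\delta)\leq2\Bigl(n+1+\frac{w(C(X),\tilde\rho_n,\eta)+1}M\Bigr).\]
Since $\eta$ does not depend on $n$, we get $\mdim(f)\leq2+2\mdim(\tilde f)/M$. As $M$ is arbitrary, $\mdim(f)\leq2$.

The map induced by $f^L$ is $\tilde f^L$, which also has finite mean dimension. Hence $L\mdim(f)=\mdim(f^L)\leq2$ for every $L\geq1$, and so $\mdim(f)=0$.
\end{proof}

\begin{example}\label{ex:bing}
We construct a homeomorphism with $\beta(f)=0$ and $\mdim(\tilde f)=\infty$. Let $T$ be the shift on $Q=([0,1]^2)^{\mathbb Z}$, with coordinate functions $(u_t,v_t)_{t\in\mathbb Z}$. Take a Bing map $\phi\colon Q\to[0,1]$ with $|\phi-u_0|<1/2$, and let $f$ be the restriction of $T$ to
\[X=\{z\in Q\colon\phi(T^t(z))=1/2\text{ for all }t\in\mathbb Z\}.\]
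Continua in $X$ with a common point are nested, so $b(n,\epsilon)\leq1$ and $\beta(f)=0$.

Put $v=(v_0,\dots,v_{n-1})$ and $c=(1/2,\dots,1/2)$. Every continuous $g\colon Q\to\mathbb R^n$ with $\|g-v\|_\infty<1/2$ takes the value $c$ on $X$. Indeed, by the Poincar\'e--Miranda theorem the equation $g=c$ has a common solution with any finite number of the equations $\phi\circ T^t=1/2$, and $Q$ is compact. By Tietze's theorem, the same holds for maps $g$ defined only on $X$.

Choose $\epsilon>0$ such that $v_0$ varies by less than $1/4$ on sets of diameter less than $\epsilon$. If $w(X,\rho_n,\epsilon)<n$, a partition of unity gives a map $X\to\mathbb R^n$ within $1/4$ of $v$ whose image lies in finitely many hyperplanes. A small translate of this map omits $c$, which is impossible. Thus $\mdim(f)\geq1$, and Theorem~\ref{thm:LS} applies.
\end{example}

\section{Spaces without \texorpdfstring{$\infty$}{infinity}-ods}\label{sec:ods}

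We first show that a positive branching rate produces a star with infinitely many legs.

\begin{lemma}\label{lem:infinite}
If $\beta(f,\epsilon)>0$, then there are $x\in X$ and, for every $j\geq1$, a continuum $A_j\in C_x$, a time $t_j\geq0$ and a point $p_j\in f^{t_j}(A_j)$, such that $\rho(p_j,f^{t_j}(A_l))\geq\epsilon$ for all $l\neq j$.
\end{lemma}

\begin{proof}
Fix an integer $L$ with $\beta(f,\epsilon)>1/L$. We claim that for every $k$ there is a $(kL,\epsilon)$-star with $k$ legs whose times satisfy $t_j<jL$. Suppose that this fails for some $k$, and take any $(n,\epsilon)$-star. For each $0\leq s<n$ there is $j\leq k$ such that fewer than $j$ legs have times in $[s,s+jL)$. Otherwise the images under $f^s$ of the $k$ earliest legs with times at least $s$ would form a star as in the claim. We can therefore cover $[0,n)$ by consecutive intervals of this kind, of total length at most $n+kL$. It follows that $b(n,\epsilon)\leq n/L+k$, contrary to the choice of $L$.

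For each $j$, the $j$-th times of the stars in the claim are bounded independently of $k$. By a diagonal argument, along a subsequence of $k$ the roots converge and, for every $j$, so do the $j$-th legs, times and tips. The limits have the required properties.
\end{proof}

The following fact is well known in continuum theory.

\begin{lemma}\label{lem:intersection}
If $X$ contains no $\infty$-od, then the intersection of any two continua $P,Q\subset X$ has finitely many components.
\end{lemma}

\begin{proof}
Otherwise $P\cap Q$ has pairwise disjoint nonempty relatively clopen subsets $E_1,E_2,\dots$. The sets
\[U_i=\{y\in X\colon\rho(y,E_i)<\rho(y,(P\cap Q)\setminus E_i)\}\]
are pairwise disjoint open neighborhoods of them. Let $K_i$ be a component of $E_i$, and hence of $P\cap Q$. By (H1) there is a continuum $Q_i$ with $K_i\subsetneq Q_i\subset Q\cap U_i\cap N(P,1/i)$. Then $Y=P\cup\bigcup_iQ_i$ is a continuum, and $Y\setminus P$ is the union of the disjoint nonempty relatively open sets $Q_i\setminus P$. So $Y$ is an $\infty$-od.
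\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ods}]
By Theorem~\ref{thm:main} it suffices to show that $\beta(f)=0$. Suppose that $\beta(f,\epsilon)>0$ and take $x,A_j,t_j,p_j$ from Lemma~\ref{lem:infinite}. The closed set
\[G_j=\{y\in X\colon\rho(f^{t_j}(y),p_j)\geq\epsilon\}\]
contains $A_l$ for $l\neq j$, but does not contain $A_j$. Let $K$ be the component of $x$ in $G=\bigcap_jG_j$, and consider the continua
\[P_j=K\cup A_j,\qquad R_j=\overline{\bigcup_{l\neq j}P_l}.\]
We have $K\neq P_j$ and $K\subset P_j\cap R_j\subset G$. Thus $K$ is a component of $P_j\cap R_j$, and by Lemma~\ref{lem:intersection} it is open in this set. By (H1) there is a continuum $Q_j$ such that
\[K\subsetneq Q_j\subset P_j\cap N(K,1/j)\quad\text{and}\quad Q_j\cap R_j=K.\]
Then $Y=\bigcup_jQ_j$ is a continuum, and $Y\setminus K$ is the union of the disjoint nonempty relatively open sets $Q_j\setminus K=Y\setminus R_j$. Hence $Y$ is an $\infty$-od, a contradiction.
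\end{proof}

\begin{remark}\label{rem:graphs}
For the examples listed after Theorem~\ref{thm:ods} there is a shorter argument. Suppose that $k$ continua have a common point $x$ and that each has a \emph{private} point, lying in none of the others. The legs of a star form such a family, and an $\infty$-od contains such families for all $k$. In a hereditarily indecomposable continuum $k\leq1$.

In a graph divided into $e$ edges which are arcs, $k\leq2e$. Indeed, if private points $a<b<c$ of three different continua lie on one edge, then the continuum containing $b$ lies in $(a,c)$. So $x\in(a,b)$ or $x\in(b,c)$, and then the continuum containing $c$, respectively $a$, cannot reach $x$. The same bound holds in an inverse limit of copies of this graph, because private points remain private after projection to a sufficiently late coordinate. In all these cases $b(n,\epsilon)$ is bounded. In particular, Theorem~\ref{thm:main} gives a new proof of the entropy theorem of~\cite{JO1}.
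\end{remark}

\section{Axiom A diffeomorphisms}\label{sec:axiomA}

In this section $X$ is a closed connected manifold of dimension at least two. Recall that a diffeomorphism satisfies Axiom~A if its nonwandering set is hyperbolic and is the closure of its periodic points. It is Anosov if all of $X$ is hyperbolic. The first lemma sharpens the result of~\cite{KMP} mentioned in the introduction.

\begin{lemma}\label{lem:wandering}
If a homeomorphism $f$ of $X$ has a wandering point, then $\mdim(\tilde f)=\infty$.
\end{lemma}

\begin{proof}
Take a closed coordinate ball $D$ whose images $f^t(D)$, $t\in\mathbb Z$, are pairwise disjoint. Their boundaries are connected, so removing the interiors of finitely many of them from $X$ leaves a continuum. Hence $K=X\setminus\bigcup_{t\in\mathbb Z}f^t(\Int D)$ is a continuum, and $f(K)=K$. Given $k$, choose disjoint radial segments $I_1,\dots,I_k\subset D$ joining $\partial D$ to points $p_j\in\Int D$. Lemma~\ref{lem:legs} applies to $A_j=K\cup I_j$, so $\mdim(\tilde f)\geq\beta(f)\geq k$.
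\end{proof}

In the next proof we correct a path repeatedly so that its iterates avoid a given open set. Hancock~\cite{Han} used this idea to construct invariant sets of Anosov diffeomorphisms.

\begin{lemma}\label{lem:anosov3}
If $f$ is Anosov and $\dim X\geq3$, then $\mdim(\tilde f)=\infty$.
\end{lemma}

\begin{proof}
Let $\rho$ be a Riemannian distance and let $\rho^u$ be the intrinsic distance in unstable leaves. Replacing $f$ by a positive or negative iterate, we may assume that these leaves have dimension $d\geq2$, that $f$ has a fixed point $z$, and that $f^{-1}$ contracts $\rho^u$ by a factor of at least $100$. Let $W$ be the leaf of $z$. By the stable manifold theorem there is $R>0$ with the following property. For each $y\in W$ there is a chart $\psi_y\colon\{a\in\mathbb R^d\colon|a|<2R\}\to W$ with $\psi_y(0)=y$, whose image contains the open $\rho^u$-ball of radius $R$ about $y$, and such that
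\[\tfrac12|a-a'|\leq\rho(\psi_y(a),\psi_y(a'))\leq\rho^u(\psi_y(a),\psi_y(a'))\leq2|a-a'|.\]

Given $k$, take distinct vectors $a_1,\dots,a_k$ of length $R$. Define paths $\gamma_j^0(s)=\psi_z(sa_j)$, $0\leq s\leq1$, and put $c_j=\gamma_j^0(1)$. Choose $0<r<R/100$ such that $c_j$ is more than $100r$ away from $\gamma_l^0$ for $l\neq j$. Put
\[U=W\cap N(\{c_1,\dots,c_k\},r).\]
We claim that every path in $W$ starting at $z$ is within $20r$, uniformly in $\rho^u$, of a path in $W\setminus U$ starting at $z$.

Choose a maximal set $\{y_i\}\subset U$ with mutual $\rho^u$-distances greater than $30r$. Each $y\in U$ satisfies $\rho^u(y,y_i)\leq30r$ for some $i$. Then $y$ and $y_i$ are within $r$ of the same point $c_j$, so $y=\psi_{y_i}(a)$ with $|a|<4r$. The discs $D_i=\psi_{y_i}(\{|a|\leq5r\})$ are pairwise disjoint, miss $z$ and have $\rho^u$-diameter at most $20r$. Their boundary spheres miss $U$, and they are path connected because $d\geq2$. By uniform continuity, only finitely many excursions of the given path into the interiors of these discs reach $U$. Replace each of them by a path in the boundary sphere with the same endpoints, or by a constant path if the given path ends during this excursion. This proves the claim.

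For $t\geq1$ apply the claim to $f^t\circ\gamma_j^{t-1}$, and let $\gamma_j^t$ be the image of the corrected path under $f^{-t}$. For $0\leq i\leq t$ the paths $f^i\circ\gamma_j^t$ and $f^i\circ\gamma_j^{t-1}$ are within $20r\cdot100^{i-t}$ in $\rho^u$. Hence $\gamma_j^t$ converges uniformly to a path $\gamma_j$, and $f^i\circ\gamma_j$ is within $20r/99<r/4$ of $f^i\circ\gamma_j^i$ for every $i\geq0$.

Put $A_j=\gamma_j([0,1])$ and $p_j=\gamma_j(1)$, so that $\rho(p_j,c_j)<r/4$. If $t\geq1$, or if $t=0$ and $l\neq j$, the path $f^t\circ\gamma_l^t$ stays at least $r$ away from $c_j$. Thus $\rho(p_j,f^t(A_l))\geq r/2$. If $t<0$, the same inequality holds because $f^t(A_l)$ lies within $(2R+r/4)/100$ of $z$, while $\rho(z,p_j)\geq R/2-r/4$. Lemma~\ref{lem:legs} with $K=\{z\}$ gives $\mdim(\tilde f)\geq\beta(f)\geq k$.
\end{proof}

On the two-torus no such correction is possible, as the next lemma shows. Given a hyperbolic automorphism of $\mathbb T^2$, we use linear coordinates $(a,b)$ on $\mathbb R^2$ along the unstable and stable directions, and the metric on $\mathbb T^2$ induced by the norm $\max\{|a|,|b|\}$.

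\begin{lemma}\label{lem:spread}
Let $f$ be a hyperbolic automorphism of $\mathbb T^2$ and let $\epsilon>0$. There is $L\geq1$ such that each continuum $B$ with $\diam B\geq\epsilon$ has the following property for $g=f$ or for $g=f^{-1}$. Whenever $0=t_0<t_1<\dots<t_k$ are integers with $t_i-t_{i-1}\geq L$ and $V_1,\dots,V_k$ are open balls of radius $\epsilon$, there is $y\in B$ with $g^{t_i}(y)\in V_i$ for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Take $0<\delta<\epsilon/4$ so small that sets of diameter $\delta$ lift isometrically to the plane. Call a continuum \emph{flat} if it is the projection of a plane continuum on which $a$ ranges over an interval of length $\delta$ and $b$ over an interval of length at most $\delta$. By (H1), $B$ contains a continuum of diameter $\delta$. Exchanging $f$ with $f^{-1}$ and $a$ with $b$ if necessary, we may assume that this continuum is flat.

Stable and unstable lines have irrational slopes, so there is $\ell$ such that every stable or unstable segment of length $\ell$ is $\delta$-dense in $\mathbb T^2$. Choose $L$ with $\lambda^L\delta\geq\ell+\delta$, where $\lambda>1$ is the modulus of the expanding eigenvalue. Let $B'$ be flat, let $t\geq L$ and let $V$ be a ball of radius $\epsilon$. Then $f^t(B')$ is the projection of a plane continuum on which $a$ ranges over an interval $I$ of length at least $\ell+\delta$, and $b$ over an interval $I'$ of length at most $\delta$. There are $a_0$ and $b_0\in I'$ such that $[a_0,a_0+\delta]\subset I$ and $(a_0,b_0)$ projects to within $\delta$ of the center of $V$. By (H4), applied to the function $a$ and the interval $[a_0,a_0+\delta]$, the set $f^t(B')\cap V$ contains a flat continuum. The lemma follows by induction on $k$.
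\end{proof}

\begin{lemma}\label{lem:torus}
If $f$ is a hyperbolic automorphism of $X=\mathbb T^2$, then $\beta(f)=0$ and $\mdim(\bar f)=0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and take $L$ from Lemma~\ref{lem:spread}. In an $(n,\epsilon)$-star we have $\diam f^{t_j}(A_j)\geq\epsilon$. Therefore $f^t(A_j)$ meets every open ball of radius $\epsilon$, either for all $t\geq t_j+L$ or for all $t\leq t_j-L$. No other leg can have its time in that range. So each $t_j$ differs by less than $L$ from the earliest or the latest time of the star, and there are at most $2L$ distinct times. Hence $b(n,\epsilon)$ is bounded in $n$, and $\beta(f)=0$.

We turn to $\bar f$. The family $\mathcal D=\{A\in2^X\colon\rho_H(A,X)\leq2\epsilon\}$ is closed and has diameter at most $2\epsilon$. Write the closure of $2^X\setminus\mathcal D$ as a finite union of nonempty closed families $\mathcal Q$ such that $\diam\bar f^t(\mathcal Q)\leq\epsilon$ for $|t|<L$. A member of $\mathcal Q$ misses an open ball of radius $2\epsilon$, so all members of $\mathcal Q$ miss a common open ball $V_{\mathcal Q}$ of radius $\epsilon$.

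Fix $n$. Given two of these families $\mathcal Q,\mathcal Q'$ and residues $i,j$ modulo $L$, let $\mathcal E$ consist of those $A\in2^X$ for which there are $0\leq s\leq u<n$ with $s\equiv i$, $u\equiv j$ and
\begin{equation}\label{eq:window}
f^s(A)\in\mathcal Q,\qquad f^u(A)\in\mathcal Q',\qquad f^t(A)\in\mathcal D\ \text{ for }t\in[0,n)\setminus[s,u].
\end{equation}
These families $\mathcal E$ are closed, and their number is bounded independently of $n$. Together with the closed family $\{A\colon f^t(A)\in\mathcal D\text{ for }0\leq t<n\}$ they cover $2^X$, as we see by taking for $s$ and $u$ the first and the last time outside $\mathcal D$. We claim that each component $\mathcal A$ of each $\mathcal E$ has $\tilde\rho_n$-diameter less than $20\epsilon$. By (H5), this will show that $w(2^X,\tilde\rho_n,20\epsilon)$ is bounded in $n$, and so that $\mdim(\bar f)=0$.

Suppose that $\diam\bar f^t(\mathcal A)\geq20\epsilon$ for some $0\leq t<n$. Let $s_0\equiv i$ and $u_0\equiv j$ satisfy $t-L<s_0\leq t\leq u_0<t+L$, and put
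\[\mathcal Z=\mathcal D\cup\bar f^{t-s_0}(\mathcal Q)\cup\bar f^{t-u_0}(\mathcal Q').\]
For a suitable $B\in\bar f^t(\mathcal A)$, the function $\chi(A)=\rho_H(f^t(A),B)$ takes all values in $[0,20\epsilon]$ on $\mathcal A$. The distances from $B$ to the members of $\mathcal Z$ lie in three closed intervals of total length at most $4\epsilon$. Some closed interval $I\subset[0,20\epsilon]$ of length $2\epsilon$ misses all three. By (H4), $\chi(\mathcal A')=I$ for some continuum $\mathcal A'\subset\mathcal A$.

If $A\in\mathcal A'$, then $f^t(A)\notin\mathcal Z$, so the integers $s,u$ from~\eqref{eq:window} satisfy $s\leq t-L$ and $u\geq t+L$. Consequently, no point $y$ of the compact set $F=\bigcup_{A\in\mathcal A'}f^t(A)$ satisfies either of the conditions
\begin{align*}
&f^{u-t}(y)\in V_{\mathcal Q'}\quad\text{for all }u\equiv j\text{ with }t+L\leq u<n,\\
&f^{s-t}(y)\in V_{\mathcal Q}\quad\text{for all }s\equiv i\text{ with }0\leq s\leq t-L.
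\end{align*}
By Lemma~\ref{lem:spread}, all components of $F$ have diameter less than $\epsilon$. By (H3), every member of $\bar f^t(\mathcal A')$ meets each of them. Hence $\diam\bar f^t(\mathcal A')\leq\epsilon$, which contradicts $\chi(\mathcal A')=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axiomA}]
By the theorem of Franks and Newhouse \cite{Fra,New}, an Anosov diffeomorphism of a closed surface is conjugate to a hyperbolic automorphism of $\mathbb T^2$. The first assertion therefore follows from Lemma~\ref{lem:torus} and Theorem~\ref{thm:main}. An Axiom~A diffeomorphism without wandering points is Anosov, so all other cases are covered by Lemmas~\ref{lem:wandering} and~\ref{lem:anosov3}.
\end{proof}

\section{Values of mean dimension}\label{sec:values}

We finish by using Theorem~\ref{thm:main}\eqref{main:mdim} to compute finite positive values of $\mdim(\tilde f)$.

\begin{theorem}\label{thm:values}
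There is a one-dimensional continuum $X$ such that for every $\alpha\in[0,\infty]$ some homeomorphism $f$ of $X$ satisfies $h(f)=0$ and $\mdim(\tilde f)=\alpha$.
\end{theorem}

\begin{proof}
Let $S$ be a union of arcs $S_i$, $i\in\mathbb Z$, called \emph{arms}, which meet only at a common endpoint $o$ and satisfy $\diam S_i\to0$ as $|i|\to\infty$. Let $g$ be a homeomorphism of $S$ with $g(S_i)=S_{i+1}$. There is a continuous surjection $[-\infty,\infty]\to S$ which sends $\pm\infty$ to $o$, runs along $S_i$ and back during $[i,i+1]$, and semi-conjugates the translation by $1$ to $g$. Identify each interval $[l,l+1]$, $l=0,1,\dots$, with $[-\infty,\infty]$. We obtain a continuous map $\kappa\colon[0,\infty)\to S$ and a homeomorphism $\tau$ of $[0,\infty)$, fixing the integers, with $\kappa\circ\tau=g\circ\kappa$. The continuum
\[Y=(S\times\{0\})\cup\{(\kappa(u),1/(1+u))\colon u\geq0\}\subset S\times[0,1]\]
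is a compactification of a ray with remainder $S$. The maps $g$ and $\tau$ define a homeomorphism $G$ of $Y$ under which every orbit converges to a fixed point.

Let $X$ be the union of a sequence of copies of $Y$ with diameters tending to zero, with the endpoints of their rays identified to one point $v$. It is a countable union of arcs, so $\dim X=1$. A subcontinuum of $X$ which meets the remainder of a copy either contains this remainder or is contained in it.

Choose integers $c_k\geq0$ and $d_k\geq1$ with $\sup_kc_k/d_k=\alpha$. Divide the copies into consecutive blocks, the $k$-th of which has $d_k$ members. Let $f$ permute the members of the $k$-th block cyclically, by the identity of $Y$ at all steps but one and by $G^{c_k}$ at the remaining step. Then $f$ is a homeomorphism. All its recurrent points are periodic, so $h(f)=0$ by the variational principle. On a remainder in the $k$-th block, $f^{d_k}$ acts as $g^{c_k}$. Lemma~\ref{lem:legs}, applied to $K=\{o\}$ and the arms $S_1,\dots,S_{c_k}$, gives $d_k\mdim(\tilde f)\geq\beta(f^{d_k})\geq c_k$. Hence $\mdim(\tilde f)\geq\alpha$.

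It remains to show that $\beta(f)\leq\alpha$ when $\alpha<\infty$. Take an $(n,\epsilon)$-star with root $x$, and let us count its private points $a_j=f^{-t_j}(p_j)$. Call a block \emph{small} if its members have diameter less than $\epsilon/2$. At most one $a_j$ lies in the union of the small blocks. Indeed, if $a_j$ and $a_l$ both lie there, then $p_j$ and $p_l$ are within $\epsilon/2$ of $v$. Since $\rho(p_l,f^{t_l}(x))\geq\epsilon$, the root lies in no small block. So $v\in A_l$, which contradicts $\rho(p_j,f^{t_j}(A_l))\geq\epsilon$.

The number of copies outside the small blocks is finite and independent of $n$. As in Remark~\ref{rem:graphs}, each ray contains at most two of the points $a_j$. Suppose that a remainder $S'$, in the $k$-th block, contains more than one. None of the corresponding legs contains $S'$, so all of them lie in $S'$, and $x\in S'$. In particular, there is at most one such remainder. Each of its arms contains at most one point $a_j$, except that one arm, containing $x$, may contain two. The argument used for small blocks, with the center of $S'$ in place of $v$, shows that at most one $a_j$ lies in the union of those arms whose images under $f^t$, $0\leq t<n$, all have diameter less than $\epsilon/2$.

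Finally, choose $R$ such that in all copies the arms with $|i|>R$ have diameter less than $\epsilon/2$. During $n$ steps the index of an arm of $S'$ increases by at most $c_k(n/d_k+1)$. Thus at most $c_k(n/d_k+1)+2R+1$ arms remain to be counted. Altogether $b(n,\epsilon)\leq\alpha n+O(1)$ as $n\to\infty$. Hence $\beta(f)\leq\alpha$, and Theorem~\ref{thm:main} gives $\mdim(\tilde f)=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} G.~Acosta, A.~Illanes and H.~M\'endez-Lango, \emph{The transitivity of induced maps}, Topology Appl. \textbf{156} (2009), 1013--1033.

\bibitem{AB} A.~Arbieto and J.~Bohorquez, \emph{Shadowing, topological entropy and recurrence of induced Morse--Smale diffeomorphisms}, arXiv:2203.13356.

\bibitem{BS} W.~Bauer and K.~Sigmund, \emph{Topological dynamics of transformations induced on the space of probability measures}, Monatsh. Math. \textbf{79} (1975), 81--92.

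\bibitem{Bow} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem{BuS} D.~Burguet and R.~Shi, \emph{Topological mean dimension of induced systems}, arXiv:2206.10508.

\bibitem{Coo} M.~Coornaert, \emph{Topological Dimension and Dynamical Systems}, Springer, 2015.

\bibitem{Fra} J.~Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. \textbf{14} (1970), 61--93.

\bibitem{GW} E.~Glasner and B.~Weiss, \emph{Quasi-factors of zero-entropy systems}, J. Amer. Math. Soc. \textbf{8} (1995), 665--686.

\bibitem{Han} S.~G.~Hancock, \emph{Construction of invariant sets for Anosov diffeomorphisms}, J. London Math. Soc. (2) \textbf{18} (1978), 339--348.

\bibitem{HL} D.~Haussler and P.~M.~Long, \emph{A generalization of Sauer's lemma}, J. Combin. Theory Ser. A \textbf{71} (1995), 219--240.

\bibitem{IN} A.~Illanes and S.~B.~Nadler, Jr., \emph{Hyperspaces: Fundamentals and Recent Advances}, Marcel Dekker, 1999.

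\bibitem{JO1} D.~Jeli\'c and P.~Oprocha, \emph{On recurrence and entropy in hyperspace of continua in dimension one}, arXiv:2501.05801.

\bibitem{JO2} D.~Jeli\'c and P.~Oprocha, \emph{On limit sets and equicontinuity in the hyperspace of continua in dimension one}, arXiv:2602.23264.

\bibitem{KMP} J.~Kati\'c, D.~Milinkovi\'c and M.~Peri\'c, \emph{Complexity function and entropy of induced maps on hyperspaces of continua}, arXiv:2603.10644.

\bibitem{Kel} J.~L.~Kelley, \emph{Hyperspaces of a continuum}, Trans. Amer. Math. Soc. \textbf{52} (1942), 22--36.

\bibitem{Kra} J.~Krasinkiewicz, \emph{On mappings with hereditarily indecomposable fibers}, Bull. Polish Acad. Sci. Math. \textbf{44} (1996), 147--156.

\bibitem{KO} D.~Kwietniak and P.~Oprocha, \emph{Topological entropy and chaos for maps induced on hyperspaces}, Chaos Solitons Fractals \textbf{33} (2007), 76--86.

\bibitem{LaR} G.~Lacerda and S.~Roma\~na, \emph{Mean dimension explosion of induced homeomorphisms}, arXiv:2404.08146.

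\bibitem{LR} M.~Lampart and P.~Raith, \emph{Topological entropy for set valued maps}, Nonlinear Anal. \textbf{73} (2010), 1533--1537.

\bibitem{Lev} M.~Levin, \emph{Bing maps and finite-dimensional maps}, Fund. Math. \textbf{151} (1996), 47--52.

\bibitem{LS} M.~Levin and Y.~Sternfeld, \emph{The space of subcontinua of a 2-dimensional continuum is infinite dimensional}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2771--2775.

\bibitem{LW} E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{Mat} M.~Matviichuk, \emph{On the dynamics of subcontinua of a tree}, arXiv:1108.2354.

\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{New} S.~E.~Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 761--770.

\end{thebibliography}

\end{document}
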